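\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\proof}{{\noindent\bf Proof:\ \ }}
\def\kkk{\null\hfill $\Box$\smallskip}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Ed}{\Ee^d}
\newcommand{\B}{\mathbf B}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}

\title{Rigid Ball-Polyhedra in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitely many closed unit balls of Euclidean $d$-space with a common interior point intersect in a ball-polyhedron. It is called standard if all of its faces are topological balls. Bezdek and Nasz\'odi proved that in dimension three every simple and standard ball-polyhedron is locally rigid with respect to its inner dihedral angles. Our main result is that in every dimension $d\ge4$ all standard ball-polyhedra, simple or not, are locally rigid in this sense. This settles, for $d\ge 4$, the local form of a problem of Bezdek. We also show that for $d\ge4$ the face lattice and the inner dihedral angles determine all face angles, and that almost every simple and standard ball-polyhedron is globally rigid. The main tool is the Hodge--Riemann relations for simple polytopes.
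\end{abstract}

\section{Introduction}

We work in the Euclidean space $\Ed$, $d\ge3$, and write $\B(c)$ for the closed unit ball with center $c$. For a finite set $C=\{c_1,\dots,c_n\}$ put $\B(C):=\B(c_1)\cap\dots\cap\B(c_n)$. If $P=\B(C)$ has interior points, then it is called a {\it ball-polyhedron}. We always assume that $C$ is {\it reduced}, meaning that no ball can be omitted without changing $P$. The sets $F_i:=P\cap\bd\B(c_i)$ are the {\it facets} of $P$, and the non-empty intersections of one or more facets are its {\it faces}. Following \cite{BLNP}, we call $P$ {\it standard} if each face is homeomorphic to a closed ball of some dimension. The faces, together with $\emptyset$ and $P$, then form the {\it face lattice} of $P$. We call $P$ {\it simple} if at each boundary point the normals of the facets through that point are linearly independent. For $d=3$ these notions agree with those of \cite{BN13}.

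If $F_i$ and $F_j$ meet, then at each common point the half-spaces supporting $\B(c_i)$ and $\B(c_j)$ form a wedge of angle
\begin{equation}\label{eq:angle}
\pi-2\arcsin\big(|c_i-c_j|/2\big).
\end{equation}
When $F_i\cap F_j$ has dimension $d-2$, this number is an {\it inner dihedral angle} of $P$. A standard ball-polyhedron is {\it globally rigid with respect to its inner dihedral angles} if it is congruent to every standard ball-polyhedron having the same face lattice and the same inner dihedral angles.

The search for analogues of Cauchy's rigidity theorem among ball-polyhedra was started by Bezdek and Nasz\'odi \cite{BN06}. They conjectured that simple and standard ball-polyhedra of $\Ee^3$ are globally rigid, and in \cite{BN13} they proved the local version of this statement. Their proof applies a rigidity theorem of Izmestiev and Schlenker \cite{IS} on non-convex polyhedra of $\Ee^3$ to a part of the farthest-point Delaunay complex of $C$. They also discuss the Stoker-type question whether, in $\Ee^3$, the face lattice and the inner dihedral angles determine the face angles.

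Bezdek studied the ball-polyhedra for which $C$ affinely spans the space and all vertices of the farthest-point Voronoi tiling lie in $\inter P$. These are called normal in $\Ee^3$ \cite{B12} and basic in $\Ed$ \cite{B26}. He proved that they are globally rigid within their own family. For them the inner dihedral angles determine the surface of the convex polytope $\conv C$, so the theorems of Cauchy and Alexandrov apply. In general this is no longer so, and the rigidity part of \cite[Problem 4.1]{B26} asks the following.

\begin{problem}\label{prob}
Is every standard ball-polyhedron of $\Ed$, $d\ge3$, globally rigid with respect to its inner dihedral angles?
\end{problem}

The one further rigidity result recorded in \cite{B26} is the three-dimensional local theorem of \cite{BN13}. We prove the local form of Problem~\ref{prob} in all dimensions $d\ge4$, with no assumption of simplicity. We prove the global form for $d\ge 4$ only for simple ball-polyhedra whose centers avoid an algebraic hypersurface, so Problem~\ref{prob} itself is not settled here.

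\section{Main Results}

Two standard ball-polyhedra $P=\B(C)$ and $P'=\B(C')$ with numbered centers are {\it combinatorially equivalent} if $F_i\mapsto F_i'$ extends to an isomorphism of their face lattices. As in \cite{BN13}, $P$ is {\it locally rigid with respect to its inner dihedral angles} if, for some $\varepsilon>0$, it is congruent to every such $P'$ that has the same inner dihedral angles and whose faces are within Hausdorff distance $\varepsilon$ of the corresponding faces of $P$.

\begin{theorem}\label{thm:main}
Every standard ball-polyhedron $P$ of $\Ed$, $d\ge4$, is locally rigid with respect to its inner dihedral angles. Moreover, up to congruence only finitely many standard ball-polyhedra have the face lattice and the inner dihedral angles of $P$.
\end{theorem}

We derive this from two statements. The first answers the Stoker-type question affirmatively in every dimension above three.

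\begin{theorem}\label{thm:stoker}
Let $P$ and $P'$ be combinatorially equivalent standard ball-polyhedra of $\Ed$, $d\ge4$, with equal corresponding inner dihedral angles. Then for any two corresponding vertices $x$ and $x'$ there is an isometry taking $x$ to $x'$, and $c_i$ to $c_i'$ for all $i$ with $x\in F_i$. In particular, corresponding tangent cones are congruent, and corresponding face angles are equal.
\end{theorem}

\begin{theorem}\label{thm:contact}
Let $P=\B(C)$ be a standard ball-polyhedron of $\Ed$, $d\ge3$. Up to isometry, there are only finitely many numbered sets $C'$ such that $\B(C')$ is a standard ball-polyhedron combinatorially equivalent to $P$, and $|c'_i-c'_j|=|c_i-c_j|$ whenever $F_i\cap F_j\ne\emptyset$.
\end{theorem}

In a simple ball-polyhedron, two facets that meet do so in dimension $d-2$. Thus Theorem~\ref{thm:contact} contains the main theorem of \cite{BN13}.

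Our last result is global. It rests on a theorem of Cruickshank, Jackson and Tanigawa \cite{CJT}.

\begin{theorem}\label{thm:generic}
For every $d\ge4$ and every $n$ there is a non-zero polynomial $f$ on $(\Ed)^n$ with the following property. Each simple and standard ball-polyhedron $\B(C)$ of $\Ed$ with $n$ facets and with $f(c_1,\dots,c_n)\ne0$ is globally rigid with respect to its inner dihedral angles.
\end{theorem}

Standardness cannot be omitted from Theorem~\ref{thm:main} in any dimension (Remark~\ref{rem:flex}). Sections~\ref{sec:comb} and~\ref{sec:tools} prepare the proofs, which occupy the remaining three sections.

\section{The Combinatorial Structure of a Ball-Polyhedron}\label{sec:comb}

Let $P=\B(C)$ be a ball-polyhedron. Note that $P$ is strictly convex. Since $C$ is reduced, each facet $F_i$ has a point lying on no other facet. The center $c_i$ is the unique farthest center from such a point, so it is a vertex of $\conv C$.

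For $x\in\Ed$, let $D(x)$ be the convex hull of the centers farthest from $x$. The polytopes $D(x)$ are the {\it cells} of the farthest-point {\it Delaunay complex} $\DD$. For $D\in\DD$ put
\[
V_D:=\{x\in\Ed: D\subseteq D(x)\},\qquad F_D:=V_D\cap\bd P .
\]
The sets $V_i:=V_{\{c_i\}}$ form the farthest-point {\it Voronoi tiling}. We use the following standard facts (see \cite{Se} and \cite[Section 2]{B26}).
\begin{itemize}
\item $\DD$ is the subdivision of $\conv C$ induced by the lower faces of the convex hull of the points $(c_i,-|c_i|^2)$. Each cell is inscribed in a sphere.
\item $V_D$ is a convex polyhedral set of dimension $d-\dim D$. Its non-empty faces are the sets $V_E$ with $E\supseteq D$, and $\relint V_D=\{x:D(x)=D\}$.
\item $V_D$ is unbounded if $D\subseteq\bd\conv C$.
\end{itemize}
A point $x\in\bd P$ lies on $F_i$ exactly when $c_i\in D(x)$. So the faces of $P$ are the non-empty sets $F_D$.

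Call a cell $D$ {\it crossing} if $V_D$ meets both $\inter P$ and $\Ed\setminus P$. Every center is a crossing cell, and faces of crossing cells are crossing.

\begin{lemma}\label{lem:faces}
Let $P$ be standard. Then $D\mapsto F_D$ is a bijection from the crossing cells of dimension at most $d-2$ onto the faces of positive dimension. For such a cell, $\dim F_D=d-1-\dim D$, and $F_D\subseteq F_i$ if and only if $c_i\in D$. The minimal faces of $P$ are its vertices, that is, its one-point faces.
\end{lemma}

\proof
Suppose that $D$ is not crossing. By strict convexity, either $V_D\subseteq P$ and $F_D$ consists of vertices of $V_D$, or $V_D$ misses $\inter P$ and $F_D$ has at most one point. So $F_D$ is finite.

If $D$ is crossing, then $\relint V_D$ contains a point $x\in\bd P$, and $D(x)=D$. For $c_i\in D$, the set $F_D$ lies in the sphere $\aff V_D\cap\bd\B(c_i)$, of dimension $d-1-\dim D$, and contains a neighborhood of $x$ in that sphere. This proves all but the last claim.

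If the sphere has positive dimension, then the ball $F_D$ is a proper subset of it and has a boundary point $y$ in it. Then $y\notin\relint V_D$, and $F_{D(y)}$ is a face properly contained in $F_D$.
\kkk

For $x\in\bd P$, let $N(x)$ be the convex cone generated by $D(x)-x$. It is pointed, because $P$ has interior points.

\begin{lemma}\label{lem:cone}
Let $x$ be a vertex of a standard ball-polyhedron $P$, and let $\HH(x)$ be the set of faces $E$ of $D(x)$ with $F_E\ne\{x\}$. Then the cones generated by $E-x$, $E\in\HH(x)$, form a subdivision of $\bd N(x)$. The boundary is taken in $\Ed$, so it equals $N(x)$ if $\dim N(x)<d$.
\end{lemma}

\proof
Take $x$ as the origin, and put $D=D(x)$ and $\mu(w)=\min_{c\in D}\ip wc$. For a face $E$ of $D$, the set $V_E$ agrees near the origin with the cone
\[
K_E=\{w:\ip wc=\mu(w)\mbox{ for all }c\in E\},
\]
and $V_E\subseteq K_E$. A point $y\in V_E$ lies on $\bd P$ if and only if $\mu(y)=|y|^2/2$. We claim that $E\in\HH(x)$ if and only if both of the following hold:
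\begin{itemize}
\item[(a)] some $w\in K_E$ has $\mu(w)>0$;
\item[(b)] some non-zero $w'\in K_E$ has $\mu(w')=0$.
\end{itemize}
If $E\in\HH(x)$, then $F_E$ is a ball of positive dimension, so it contains non-zero points $y_k\to0$. Any $y_k$ gives (a), and an accumulation point of $y_k/|y_k|$ gives (b). Conversely, assume (a) and (b). For small $\varepsilon>0$ we have $\varepsilon w\in\inter P$ and $\varepsilon w'\notin P$. The segment joining these points lies in $V_E\setminus\{0\}$ and meets $\bd P$. This proves the claim.

Condition (a) says that $E$ lies in a supporting hyperplane of $D$ that has the origin strictly on its other side. The union of such faces consists of the points at which the rays of $N(x)$ first meet $D$. So the cones over these faces subdivide $N(x)$. Condition (b) says that $E\subseteq\bd N(x)$.
\kkk

\begin{lemma}\label{lem:connected}
If $P$ is standard, then the set $\Gamma:=\{x\in\inter P:\dim D(x)\ge d-1\}$ is connected and meets every $V_i$.
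\end{lemma}

\proof
We show by induction on $k=\dim V_D$ that if $V_D$ meets $\inter P$, then $\Gamma\cap V_D$ is non-empty and connected. For $k\le1$ this set is the convex set $V_D\cap\inter P$.

Let $k\ge2$. The relative boundary of $V_D\cap P$ is a topological $(k-1)$-sphere containing $F_D$, and $F_D$ is empty or a closed topological ball. Hence the complement $U$ of $F_D$ in this sphere is non-empty and connected \cite[Proposition 2B.1]{Ha}. Now $U$ is the union of the finitely many relatively closed sets $V_E\cap\inter P$ with $E\supsetneq D$. By induction, each non-empty one meets $\Gamma$ in a non-empty connected set. If two of them intersect, then their intersection is a set of the same kind, so it also meets $\Gamma$. Therefore $\Gamma\cap V_D=\Gamma\cap U$ is non-empty and connected.

The same reasoning, applied to the covering of $\inter P$ by the non-empty sets $V_i\cap\inter P$, completes the proof.
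\kkk

\section{Infinitesimal Flexes, Hodge--Riemann Relations, Regular Triangulations}\label{sec:tools}

Assign a {\it velocity} $q_i\in\Ed$ to each point $c_i$, and put
\[
\delta_{ij}(q):=\ip{c_i-c_j}{q_i-q_j}.
\]
We say that $q$ is {\it trivial} on a set of the points $c_i$, or on its convex hull, if it agrees at these points with an infinitesimal rigid motion of $\Ed$. We need two known theorems.

\begin{theorem}[Dehn for $d=3$; Whiteley \cite{Wh}]\label{thm:dehn}
Let $C$ be the vertex set of a simplicial convex $d$-polytope, $d\ge3$. If $\delta_{ij}(q)=0$ on all edges of the polytope, then $q$ is trivial on $C$.
\end{theorem}

Let $\FF$ be a complete simplicial fan in $\mathbb R^m$ with $r$ rays, and choose a generator on each ray. The {\it Courant function} of a ray is the conewise linear function equal to $1$ at its generator and to $0$ at the other generators. Let $A(\FF)=\bigoplus_kA^k(\FF)$ be the algebra of continuous conewise polynomial functions, modulo the ideal generated by the linear functions on $\mathbb R^m$. Thus $\dim A^1(\FF)=r-m$. A conewise linear function is {\it strictly convex} if it is convex and bends along every $(m-1)$-dimensional cone.

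\begin{theorem}[McMullen \cite{Mc}; see \cite{FK} for this formulation]\label{thm:HR}
Suppose that $\FF$ admits a strictly convex conewise linear function. There is an isomorphism $\deg\colon A^m(\FF)\to\mathbb R$ that is positive on the product of the Courant functions of any maximal cone. For each strictly convex conewise linear $L$ and each $k\le m/2$, multiplication by $L^{m-2k}$ maps $A^k(\FF)$ isomorphically onto $A^{m-k}(\FF)$, and
\[
(-1)^k\deg(a^2L^{m-2k})>0\quad\mbox{whenever } 0\ne a\in A^k(\FF) \mbox{ and } aL^{m-2k+1}=0 .
\]
\end{theorem}

Let $A^k_0$ be the kernel of $L^{m-2k+1}$ in $A^k=A^k(\FF)$. The theorem gives orthogonal decompositions $A^1=A^1_0\oplus\mathbb RL$ and, for $m\ge4$, $A^2=A^2_0\oplus LA^1_0\oplus\mathbb RL^2$. We shall use this consequence:
\begin{itemize}
\item[(HR)] For $k\in\{1,2\}$ and $m\ge2k$, the form $\deg(abL^{m-2k})$ on $A^k(\FF)$ is non-degenerate and has exactly $r-m-1$ negative squares.
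\end{itemize}

A triangulation of a convex polytope is {\it regular} if its maximal simplices are the domains of linearity of a convex piecewise linear function. An edge is {\it interior} if it is not contained in the boundary of the polytope.

The next lemma takes over the role that the theorem of Izmestiev and Schlenker plays in \cite{BN13}. For $d=3$ it follows, even without regularity, from their result that the Hessian of the Hilbert--Einstein functional is definite \cite{IS}. Two ideas in our proof are borrowed. The link between frameworks and the algebra $A(\FF)$ comes from the theory of stresses \cite{Lee}. Deducing from the Hodge--Riemann relations that an intersection form is definite on the classes supported in a fiber of a map is a familiar device in algebraic geometry; compare \cite{dCM}.

\begin{lemma}\label{lem:key}
Let $C$ be the vertex set of a convex $d$-polytope, $d\ge3$, and let $T$ be a regular triangulation of $\conv C$ with vertex set $C$. Let $J$ be a set of interior edges of $T$. Assume that in each simplex of $T$ containing an edge of $J$, we have $\delta_{ij}(q)=0$ on all edges not in $J$. Then $\delta_{ij}(q)=0$ on $J$ as well.
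\end{lemma}

\proof
{\it Step 1: we may assume that $\conv C$ is simplicial.} Go through the proper faces of $\conv C$ of dimension at least two, in order of decreasing dimension. For each, add a point that is beyond the current facets containing the face and beneath all the others. This performs a stellar subdivision of the boundary at that face \cite{ES}. In the end we have a simplicial polytope, and all old and new points are its vertices. At each step, extend the triangulation by joining the new point to the boundary simplices visible from it. This keeps the triangulation regular (lift the new point high enough), and no new simplex contains an edge of $J$. Give the new points arbitrary velocities.

\smallskip
{\it Step 2: two fans.} Let $|C|=n$, and place the origin in the interior of $\conv C$. Let $\FF'$ be the fan in $\mathbb R^d$ over the proper faces of $\conv C$. It has $n$ rays, since all points of $C$ are vertices. The gauge function $\gamma$ of $\conv C$ is strictly convex on $\FF'$.

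Write the points of $\mathbb R^{d+1}$ as $(y,y_0)$, and regard functions of $y$ also as functions on $\mathbb R^{d+1}$. Let $\FF$ be the fan with generators $(c_1,1),\dots,(c_n,1)$ and $(0,-1)$ whose maximal cones are of two kinds: the cones over the $d$-simplices of $T\times\{1\}$, and the cones spanned by $(0,-1)$ and a facet of $(\conv C)\times\{1\}$. The first kind fills the region $y_0\ge\gamma(y)$ and the second fills $y_0\le\gamma(y)$. So $\FF$ is complete and simplicial. Let $x_i$ be the Courant function of $(c_i,1)$. The Courant function of $(0,-1)$ is
\[
z=\max\{0,\gamma(y)-y_0\}.
\]

Let $h_i$ be the value at $c_i$ of a convex function inducing $T$, and put $L=\sum_ih_ix_i+tz$. This function bends convexly along the walls between two cones of the first kind. Along all other walls $z$ bends convexly. Hence $L$ is strictly convex for large $t$. By (HR), the form
\[
\beta(a,b):=\deg(abL^{d-3})\qquad\mbox{on }A^2(\FF)
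\]
is non-degenerate and has exactly $(n+1)-(d+1)-1=n-d-1$ negative squares.

\smallskip
{\it Step 3: multiples of $z$ account for all negative squares.} Multiplication by $z$ induces linear maps $A^k(\FF')\to A^{k+1}(\FF)$. It takes the product of the Courant functions of a maximal cone of $\FF'$ to such a product for $\FF$. So we may normalize the degree $\deg'$ of $\FF'$ to have $\deg(zg)=\deg'(g)$ for $g\in A^d(\FF')$.

Let $h$ be the conewise linear function on $\FF'$ with $h(c_i)=h_i$. On the support of $z$ we have $z=\gamma-y_0$ and $L=h+t\gamma-ty_0$. Since $y_0$ is linear, it follows that for $a,b\in A^1(\FF')$
\[
\beta(za,zb)=\deg'\big(ab\,\gamma\,(h+t\gamma)^{d-3}\big).
\]
After division by $t^{d-3}$, the right side tends to $\deg'(ab\gamma^{d-2})$ as $t\to\infty$. By (HR) for $\FF'$, the limit form is negative definite on a subspace $U$ of dimension $n-d-1$. Fix $t$ so large that $\beta(za,za)<0$ for all non-zero $a\in U$. Then $zU$ is a negative definite subspace of $A^2(\FF)$ of the largest possible dimension. Consequently, $\beta$ is positive definite on $(zU)^\perp$.

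\smallskip
{\it Step 4: the class of the flex vanishes.} Put
\[
s=\sum_{ij\in J}\delta_{ij}(q)\,x_ix_j .
\]
As the edges of $J$ are interior, $s$ vanishes on the cones of the second kind. Thus $zs=0$, and the class of $s$ lies in $(zU)^\perp$.

On the cones of the first kind we have $y=\sum_i x_ic_i$ and $y_0=\sum_i x_i$. Therefore, on these cones,
\begin{equation}\label{eq:ideal}
\sum_{i<j}\delta_{ij}(q)\,x_ix_j=y_0\sum_i\ip{c_i}{q_i}x_i-\Big\langle y,\sum_ix_iq_i\Big\rangle .
\end{equation}
The right side defines a function $w$ on $\mathbb R^{d+1}$ that belongs to the ideal generated by the linear functions. By the hypothesis of the lemma and (\ref{eq:ideal}), $s=w$ on each maximal cone on which $s$ is not identically zero. So $s^2=sw$ belongs to the ideal, and $\beta(s,s)=0$. By Step 3, the class of $s$ in $A^2(\FF)$ is zero.

\smallskip
{\it Step 5: conclusion.} By Step 4, on the cones of the first kind we can write
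\[
s=y_0\sum_ia_ix_i-\Big\langle y,\sum_ix_ip_i\Big\rangle
\]
with some $a_i\in\mathbb R$ and $p_i\in\mathbb R^d$. Evaluating at $(c_i,1)$ gives $a_i=\ip{c_i}{p_i}$. By (\ref{eq:ideal}) applied to $p$, we get $\delta_{ij}(p)=\delta_{ij}(q)$ on $J$, and $\delta_{ij}(p)=0$ on all other edges of $T$. The latter include the edges of $\conv C$. By Theorem~\ref{thm:dehn}, $p$ is trivial. Hence $\delta_{ij}(q)=\delta_{ij}(p)=0$ on $J$.
\kkk

\section{Proof of Theorem~\ref{thm:stoker}}

We use the uniqueness theorem of Cauchy and Alexandrov \cite[Chapter 3]{Al} in the following form. An isometry between the boundaries, in their intrinsic metrics, of two convex polytopes of dimension $m\ge3$ extends to a congruence. This holds in $\Ee^m$, and also for polytopes contained in open hemispheres of $\mathbb S^m$.

The isomorphism of the face lattices preserves minimal faces. By Lemma~\ref{lem:faces}, it therefore matches vertices with vertices, and $c_i\mapsto c_i'$ matches the crossing cells of dimension at most $d-2$ of $P$ with those of $P'$. These families of cells are closed under taking faces, so corresponding cells $E$ and $E'$ are combinatorially equivalent. Their edges correspond to $(d-2)$-dimensional faces of $P$ and $P'$. By (\ref{eq:angle}), corresponding edges have equal lengths.

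As observed by Bezdek \cite[Section 3]{B26}, this forces the inscribed polytopes $E$ and $E'$ to be congruent via $c_i\mapsto c_i'$. Indeed, a convex polygon inscribed in a circle is determined by the cyclic sequence of its side lengths. Faces of dimension three and higher are then handled inductively by the uniqueness theorem.

Let $x$ and $x'$ be corresponding vertices. The members of $\HH(x)$ are the cells of the faces of positive dimension containing $x$. So they correspond to the members of $\HH(x')$, and they include every $c_i$ with $x\in F_i$. For $E\in\HH(x)$, the vertices of $E$ are at unit distance from $x$, and those of $E'$ are at unit distance from $x'$. Hence the cones generated by $E-x$ and $E'-x'$ are congruent. By Lemma~\ref{lem:cone}, these congruences combine to a homeomorphism
\[
\varphi\colon\bd N(x)\to\bd N(x'),\qquad \varphi(c_i-x)=c_i'-x',
\]
which preserves norms and lengths of curves.

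The intersection of $\bd N(x)$ with the unit sphere is contractible if $\dim N(x)<d$, and it is a topological $(d-2)$-sphere otherwise. So either both cones have dimension less than $d$, or both have dimension $d$. In the first case, $\varphi$ is an intrinsic isometry between two convex sets, so it preserves Euclidean distances. In the second case, the cones cut out convex polytopes of $\mathbb S^{d-1}$ with intrinsically isometric boundaries, and the uniqueness theorem applies because $d-1\ge3$. In both cases $\varphi$ extends to an orthogonal map, which gives the required isometry.

Finally, the tangent cone of $P$ at $x$ is $\{w:\ip w{c_i-x}\ge0\mbox{ whenever }x\in F_i\}$, so this map takes it to the tangent cone of $P'$ at $x'$.
\kkk

\section{Proofs of Theorems~\ref{thm:contact} and~\ref{thm:main}}

The following lemma passes from the boundary of $P$ to the whole truncated Delaunay complex of \cite{BN13}, that is, to all cells $D(x)$ with $x\in P$. It needs neither simplicity nor standardness.

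\begin{lemma}\label{lem:inner}
Let $P=\B(C)$ be a ball-polyhedron of $\Ed$, $d\ge3$. If $\delta_{ij}(q)=0$ whenever $F_i\cap F_j\ne\emptyset$, then $\delta_{ij}(q)=0$ whenever $V_i\cap V_j\cap P\ne\emptyset$.
\end{lemma}

\proof
Call a pair $ij$ {\it inner} if $\emptyset\ne V_i\cap V_j\subseteq\inter P$. If $V_i\cap V_j$ meets $P$ and $ij$ is not inner, then this convex set meets $\bd P$. In that case $F_i\cap F_j\ne\emptyset$ and $\delta_{ij}(q)=0$. So only inner pairs have to be considered. For them $V_i\cap V_j$ is bounded, so the segment $[c_i,c_j]$ does not lie in $\bd\conv C$. In particular, we may assume that $\dim\conv C=d$.

By perturbing the heights $-|c_i|^2$, refine $\DD$ to a regular triangulation $T$. Let $J$ be the set of edges of $T$ that are inner pairs. They are interior edges. A simplex of $T$ containing an edge $ij\in J$ lies in a cell $D(x)$, and then $x\in V_i\cap V_j\subseteq P$. For every edge $kl$ of this simplex we have $x\in V_k\cap V_l\cap P$, so either $kl\in J$ or $\delta_{kl}(q)=0$. Lemma~\ref{lem:key} now gives $\delta_{ij}(q)=0$ on $J$.

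Let $ij$ be an arbitrary inner pair, and let $x$ be a vertex of the polytope $V_i\cap V_j$. The cell $D(x)$ is $d$-dimensional, and $\delta(q)$ vanishes on all edges of $T$ in it. So $q$ is trivial on each $d$-simplex of $T$ in $D(x)$. An infinitesimal rigid motion is determined by its values on a hyperplane, and these simplices are connected through common facets. Hence $q$ is trivial on $D(x)$, and $\delta_{ij}(q)=0$.
\kkk

\noindent{\bf Proof of Theorem~\ref{thm:contact}:}\ \
Let $\mathcal X\subseteq(\Ed)^n$ be the set of all $C'$ described in the theorem. It is semialgebraic. For standardness this follows from Hardt's triviality theorem, and for the other conditions from the Tarski--Seidenberg theorem (see \cite{BCR}). So $\mathcal X$ can be partitioned into finitely many connected smooth manifolds, on each of which the set of pairs $ij$ with $V_i'\cap V_j'\cap\B(C')\ne\emptyset$ is constant. It suffices to show that all distances between centers are constant along any smooth path $C(t)$ in one of these manifolds.

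Apply Lemma~\ref{lem:inner} to the velocities of the path at every time. It shows that the distance of each pair just mentioned is constant along the path. Now fix a time $t_0$, and let $P$, $D(x)$, $\Gamma$ and the velocities $q$ refer to that time. For $x\in P$, the vertices of $D(x)$ keep all their mutual distances during the motion. Hence they move as a rigid body, and $q$ is trivial on $D(x)$.

For $x\in\Gamma$ we have $\dim D(x)\ge d-1$, so there is exactly one infinitesimal rigid motion $M_x$ agreeing with $q$ on $D(x)$. Since $D(y)\subseteq D(x)$ for $y$ near $x$, the map $x\mapsto M_x$ is locally constant on $\Gamma$. By Lemma~\ref{lem:connected}, it is constant, and each center belongs to some $D(x)$ with $x\in\Gamma$. Thus $q$ is trivial on $C(t_0)$. As $t_0$ was arbitrary, all distances are constant.
\kkk

\noindent{\bf Proof of Theorem~\ref{thm:main}:}\ \
Let $\B(C')$ be a standard ball-polyhedron with the face lattice and the inner dihedral angles of $P$. By Lemma~\ref{lem:faces}, two facets of $P$ that meet have a common vertex. So Theorem~\ref{thm:stoker} gives $|c_i'-c_j'|=|c_i-c_j|$ whenever $F_i\cap F_j\ne\emptyset$. By Theorem~\ref{thm:contact}, there are only finitely many possibilities for the matrix $(|c_i'-c_j'|)_{i,j}$. This proves the second claim.

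If the facets of a sequence of such ball-polyhedra converge to those of $P$, then their centers converge too, because $c_i$ is the only point at unit distance from all points of $F_i$. Their distance matrices are therefore eventually equal to that of $C$. This proves local rigidity.
\kkk

\begin{remark}\label{rem:flex}
{\rm
The flexible example of \cite[Section 4]{BN06} has an analogue in each dimension $d\ge3$. Start with the unit balls centered at the vertices of a small regular $(d-2)$-simplex. Their boundaries meet in a circle. With two more unit balls, cut off small disjoint neighborhoods of two points of this circle. A small rotation of one of the two new centers about the affine hull of the simplex preserves the face structure and all inner dihedral angles. It changes the distance between the two new centers.
}
\end{remark}

Lemma~\ref{lem:inner} shows that deformations of this kind always preserve the volume.

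\begin{corollary}
Let $\B(C(t))$ be ball-polyhedra of $\Ed$, $d\ge3$, not necessarily standard, whose centers move smoothly. Assume that $\frac{d}{dt}|c_i-c_j|=0$ whenever $F_i(t)\cap F_j(t)\ne\emptyset$. Then the volume of $\B(C(t))$ is constant.
\end{corollary}

\proof
By the formula of Csik\'os \cite{Cs} (see also \cite{BC}), the derivative of the volume is $-\sum_{i<j}{\rm vol}_{d-1}(V_i\cap V_j\cap \B(C(t)))\,\frac d{dt}|c_i-c_j|$. Every term vanishes by Lemma~\ref{lem:inner}.
\kkk

\section{Proof of Theorem~\ref{thm:generic}}

By a {\it pseudomanifold} we mean a finite pure $(d-1)$-dimensional simplicial complex in which each $(d-2)$-simplex lies in exactly two maximal simplices, and whose maximal simplices are connected through $(d-2)$-simplices. A configuration is {\it generic} if its coordinates are algebraically independent over $\mathbb Q$. The next theorem is proved in \cite{CJT} for the wider class of simplicial circuits.

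\begin{theorem}[Cruickshank--Jackson--Tanigawa \cite{CJT}]\label{thm:CJT}
Let $d\ge4$, and suppose that the graph $G$ of a pseudomanifold is $(d+1)$-connected. Let $C$ and $C'$ be placements of its vertices in $\Ed$ giving the same length to each edge of $G$. If $C$ is generic, then $C'$ is congruent to $C$.
\end{theorem}

The graphs we meet need not be $(d+1)$-connected, so we must rule out reflecting one part of $C$ while the rest stays fixed. Let $\Sigma$ be a pseudomanifold on the index set of $C$. We say that the ball-polyhedron $P=\B(C)$ {\it realizes} $\Sigma$ if the following hold: $P$ is simple; the set $F_I:=\bigcap_{i\in I}F_i$ is non-empty exactly when $I\in\Sigma$; and $F_I$ is a single point for each maximal simplex $I$. We write $C_I=\{c_i:i\in I\}$.

\begin{lemma}\label{lem:split}
Let $P$ realize $\Sigma$. Suppose that the vertex set of $\Sigma$ is partitioned into sets $X,R,Y$, where $X,Y\neq\emptyset$, $|R|\le d$, and no edge joins $X$ to $Y$. Then $C_R$ consists of $d$ affinely independent points, and the unit spheres about them meet in exactly two points $v_X,v_Y$. Of these two, $P_X:=\B(C_{X\cup R})$ contains only $v_X$, and $P_Y:=\B(C_{Y\cup R})$ contains only $v_Y$. Moreover, $P_X$ and $P_Y$ realize pseudomanifolds that depend only on $\Sigma$ and the partition.
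\end{lemma}

\proof
Consider the maximal simplices of $\Sigma$ that meet $X$. They form a non-empty proper subfamily, so their sum modulo $2$ has a non-zero boundary. This boundary is a $(d-2)$-cycle with all vertices in $R$. Hence $|R|=d$, and the cycle is the boundary of the simplex $R$. The same holds for $Y$. So each $(d-1)$-subset of $R$ lies in one maximal simplex meeting $X$ and in one meeting $Y$. In particular, $R\notin\Sigma$.

Let $\Sigma_X$ be the complex generated by $R$ and the maximal simplices meeting $X$. Each of its $(d-2)$-simplices lies in two maximal simplices. It is a pseudomanifold, since a class of its maximal simplices not connected to $R$ would be closed under adjacency in $\Sigma$.

For $k\in X$, the facet $F_k$ of $P$ lies in the interior of $\B(c_j)$ for all $j\in Y$. So it is both open and closed in the corresponding facet of $P_X$. That facet is an intersection of caps smaller than hemispheres, and is therefore connected. Thus $P$ and $P_X$ have the same facet for each $k\in X$.

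Choose $a\in R$ and put $I=R\setminus\{a\}$. Since $P$ is simple, the unit spheres about $C_I$ meet in a circle $Z$, and $F_I$ is an arc of $Z$. One endpoint $u_X$ of this arc lies on a facet with index in $X$, and the other on a facet with index in $Y$. The circle $Z$ crosses the sphere of the former facet transversally at $u_X$. So the component of $Z\cap P_X$ containing $F_I$ is an arc from $u_X$ to some other point $v_X$. If $v_X$ lay on a facet of $P_X$ with index in $X$, then it would belong to $P$ and would equal $u_X$. Hence $v_X\in\bd\B(c_a)$.

In the same way we find $v_Y\in Z\cap P_Y\cap\bd\B(c_a)$. As $R\notin\Sigma$, neither point lies in $P=P_X\cap P_Y$. Thus $v_X\notin P_Y$, $v_Y\notin P_X$, and $v_X\ne v_Y$. Also $Z\not\subseteq\bd\B(c_a)$, again because $R\notin\Sigma$. It follows that $C_R$ is affinely independent, that its unit spheres meet exactly in $\{v_X,v_Y\}$, and that its circumradius is less than $1$.

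Consequently, $P_X$ is simple at the points lying only on facets indexed by $R$. Near its other boundary points it coincides with $P$. So $P_X$ realizes $\Sigma_X$, with $v_X$ as the point belonging to $R$. The case of $P_Y$ is symmetric.
\kkk

\begin{lemma}\label{lem:generic}
Let $d\ge4$. Suppose that $\B(C)$ and $\B(C')$ realize the same pseudomanifold $\Sigma$, and that $|c_i-c_j|=|c_i'-c_j'|$ on the edges of $\Sigma$. If $C$ is generic, then some isometry takes each $c_i$ to $c_i'$.
\end{lemma}

\proof
We use induction on $|C|$. The claim is clear if the graph of $\Sigma$ is complete, and it is Theorem~\ref{thm:CJT} if the graph is $(d+1)$-connected. Otherwise there is a partition $X,R,Y$ as in Lemma~\ref{lem:split}. By that lemma and induction, there are isometries $\varphi_X$ and $\varphi_Y$ taking $c_i$ to $c_i'$ for $i\in X\cup R$ and for $i\in Y\cup R$, respectively.

Both isometries map $\{v_X,v_Y\}$ onto $\{v_X',v_Y'\}$. From $\varphi_X(P_X)=P_X'$ we get $\varphi_X(v_X)=v_X'$. Likewise $\varphi_Y(v_Y)=v_Y'$, and so $\varphi_Y(v_X)=v_X'$. Thus the two isometries agree on the $d+1$ affinely independent points of $C_R\cup\{v_X\}$, and they are equal.
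\kkk

Now let $P=\B(C)$ be simple and standard. Each face $F_I$ is a ball of dimension $d-|I|$ whose boundary is the union of the smaller faces. So the faces form a cell decomposition of the sphere $\bd P$. Its edge graph is connected, and each edge has two distinct endpoints. Hence $P$ realizes a pseudomanifold $\Sigma$.

Let $P'=\B(C')$ be standard, with the same face lattice and inner dihedral angles. By (\ref{eq:angle}), $C$ and $C'$ give the same lengths to the edges of $\Sigma$. For each $I\in\Sigma$, the set $C'_I$ is therefore congruent to $C_I$, so it is affinely independent and has circumradius less than $1$. Thus $P'$ is simple, and it realizes $\Sigma$ too. If $C$ is generic, then Lemma~\ref{lem:generic} shows that $P'$ is congruent to $P$.

Finally, consider the set of those $C\in(\Ed)^n$ that generate a simple and standard ball-polyhedron which is not globally rigid. As in the proof of Theorem~\ref{thm:contact}, this set is semialgebraic. It contains no generic configuration, so it has empty interior. It therefore lies in the zero set of a non-zero polynomial. This proves Theorem~\ref{thm:generic}.
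\kkk

\end{document}
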